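\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}[section]

\title{Linear stability for spherical two-distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge midpoints of a regular simplex form a spherical two-distance set of size $\frac{n(n+1)}2$ in $\R^n$. Glazyrin and Yu proved that no spherical two-distance set is larger if $n\geq 7$ and $n+3$ is not an odd square. They conjectured that, in almost all dimensions, every such set within a fixed constant of this size consists of edge midpoints. We prove this with the constant replaced by $\frac n{100}$, outside an arithmetically described set of dimensions that has $x^{1/2+o(1)}$ elements up to $x$. The linear order is best possible. The proof extracts a Diophantine condition from a quartic form attached to an equiangular set in Lorentzian space.
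\end{abstract}

\section{Introduction}

A finite subset of the unit sphere $\mathbb{S}^{n-1}$ is a two-distance set if the scalar products of its distinct points take two values $\alpha>\beta$. Let $g(n)$ be the largest size of such a set. The edge midpoints of a regular simplex, rescaled to the unit sphere, form a two-distance set $\cJ_n$ with $\frac{n(n+1)}2$ points. Delsarte, Goethals and Seidel \cite{DGS} showed that $g(n)\leq\frac{n(n+3)}2$. Musin \cite{Mus} proved the bound $\frac{n(n+1)}2$ for sets with $\alpha+\beta\geq0$. After results for bounded ranges of $n$ in \cite{Mus,BY,Yu}, Glazyrin and Yu \cite[Theorem 1]{GY} proved that
\begin{equation}\label{eq:GY}
g(n)=\frac{n(n+1)}2\quad\text{if $n\geq7$ and $n+3$ is not an odd square.}
\end{equation}

Their proof does not describe the sets that attain or approach this size. They conjectured \cite[Section 7, item 1]{GY} that for fixed $c$ and almost all $n$, every spherical two-distance set with at least $\frac{n(n+1)}2-c$ points is a subset of $\cJ_n$. Two recent papers are close to this question. Bu, Lee, Sheng, Tsai, Yi and Yu \cite{Bu} proved that $\cJ_n$ is the unique largest two-distance set for $10\leq n\leq21$, and the unique largest one with distance ratio $\sqrt2$ for all $n\geq10$. Djaljapayan, Liao and Yu \cite{DLY} proved that equiangular sets close to Gerzon's bound can be completed. For two-distance sets, their result concerns the dimensions excluded from (\ref{eq:GY}) and a particular pair of scalar products with $\alpha+\beta<0$.

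We prove the conjecture with $c$ growing linearly in $n$. Given a constant $C$, call $n$ \textit{$C$-exceptional} if there is an odd $a\geq3$ such that $e=n+3-a^2$ is non-negative and
\begin{enumerate}
\item[(i)] $e<C$, or
\item[(ii)] $a\geq5$ and $e(n-2)+4$ is a perfect square.
\end{enumerate}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $n\geq7$ is not $C$-exceptional, then every two-distance set in $\mathbb{S}^{n-1}$ with at least
$$\frac{n(n+1)}2-\frac n{100}$$
points is congruent to a subset of $\cJ_n$. The number of $C$-exceptional $n\leq x$ is $x^{1/2+o(1)}$.
\end{theorem}

In no dimension $n\geq 7$ can $\frac n{100}$ be replaced by $n-1$. Indeed, add to $\cJ_{n-1}$ a point on its axis in $\R^n$ that is at the larger distance from all its points. The resulting set is spherical and has $\frac{n(n+1)}2-(n-1)$ points. It is not similar to a subset of $\cJ_n$, where each point is at the larger distance from only $\binom{n-1}2$ others.

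The main case is $\alpha+\beta>0$, which leads to a space $V$ with a symmetric bilinear form $\ip\cdot\cdot$ of signature $(d-1,1)$. A \textit{Lorentzian equiangular set of norm $a$} is a set $X$ spanning $V$ such that $\ip xx=a$ and $\ip x{x'}=\pm1$ for all distinct $x,x'\in X$. We write $I$ for the identity and $J$ for the matrix of all 1's.

\begin{theorem}\label{thm:lor}
There is an absolute constant $C$ with the following property. Let $X$ be a Lorentzian equiangular set of integer norm $a\geq3$ in dimension $d$, where
$$e=d+2-a^2\geq C\quad\text{and}\quad\binom d2-\frac d{100}\leq|X|\leq\binom d2.$$
Then $e(d-3)+4$ is a perfect square. Moreover, there are at least $\frac d{40}$ vectors $z_j\in V$ that satisfy $\ip{z_j}x=\pm1$ for all $x\in X$ and have Gram matrix $(b+\gamma)I-\gamma J$. Here $b=a-ey$, $\gamma=a-(e-2)y>0$, and $y$ is a rational root of
\begin{equation}\label{eq:y}
(e-1)(e-4)y^2-2a(e-2)y+a^2-1=0.
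\end{equation}
\end{theorem}

Our starting point is a Lorentzian version of the residual tensor of \cite{DLY}. It defines a flat bilinear map in the sense of Cartan and Moore \cite{Moo}. The idea of splitting off rank-one terms also appears in \cite{DLY}, but the argument there needs a positive semidefinite tensor, and ours is indefinite. We use instead a family of commuting operators, modelled on the root decomposition of a symmetric space, and exclude its nilpotent part by moment estimates.

Section \ref{sect:form} introduces the tensor. In Section \ref{sect:null} we show that it cannot degenerate on a large subspace. Section \ref{sect:rank} produces the rank-one terms. Both theorems are proved in Section \ref{sect:proofs}, and Section \ref{sect:discuss} lists what remains open.

\section{Lorentzian equiangular sets}\label{sect:form}

Until Theorem \ref{thm:lor} is proved, $X$ satisfies its hypotheses and $C$ is large. In particular, $d$ is large and $a^2\leq d$. All implied constants are absolute. Put
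$$N=|X|,\qquad c=a^2-1,\qquad \kappa=\binom d2-N+2,$$
so that $2\leq\kappa\leq d/80$. A vector $v$ is \textit{timelike} if $\ip vv<0$ and \textit{spacelike} if $\ip vv>0$.

\subsection{The residual form}

Let $\Sym(V)$ be the space of self-adjoint operators on $V$. We write $vw$ for the operator $s\mapsto\frac12(\ip vsw+\ip wsv)$, and $A[v]=\ip{Av}v=\tr(Av^2)$. The operators $x^2$, $x\in X$, are linearly independent, since their Gram matrix for the trace form is $cI+J$. Define
$$\Phi=\sum_{x\in X}x^2,\qquad \cT(A)=\sum_{x\in X}A[x]\,x^2,\qquad \cR(A)=cA+\frac c2(\tr A)I-\cT(A),$$
and $R(A,A')=\tr(\cR(A)A')$. The expression
\begin{multline}\label{eq:sym}
R(v_1v_2,v_3v_4)=\frac c2\big(\ip{v_1}{v_2}\ip{v_3}{v_4}+\ip{v_1}{v_3}\ip{v_2}{v_4}+\ip{v_1}{v_4}\ip{v_2}{v_3}\big)\\
-\sum_{x\in X}\prod_{i=1}^4\ip x{v_i}
\end{multline}
is symmetric in all four vectors. Fix $x_*\in X$ and put $F=I-ax_*^2$. Direct calculation gives, for $x\in X$,
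\begin{equation}\label{eq:id}
\tr\Phi=Na,\qquad\tr\Phi^2=N(N+c),\qquad \cR(x^2)=\frac{ac}2I-\Phi,\qquad \cR(F)=\frac{ce}2I.
\end{equation}

The form $R$ is non-degenerate on $B=\Sym(V)/\ker\cR$. We denote an operator and its class in $B$ by the same symbol. Orthogonality and signs in $B$ refer to $R$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] For every $A$, the value $\cR(A)[x]$ does not depend on $x\in X$. Moreover, $\dim B\leq d+\kappa-1$.
\item[(b)] If $u$ is timelike and $0\neq v\perp u$, then $R(uv,uv)<0$. Every positive semidefinite subspace of $B$ has dimension at most $\kappa$.
\item[(c)] There is a timelike $u_*$ such that $(u_*V+x_*V)^\perp\subset B$ is positive definite.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eq:id}), $\cR(A)[x]=\tr(A\cR(x^2))$ is constant on $X$. This imposes $N-1$ independent conditions on the image of $\cR$, which proves (a). The first claim of (b) follows from (\ref{eq:sym}). It gives a negative definite subspace of dimension $d-1$, and the second claim follows.

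The quadratic form $\Phi[\cdot]$ is positive definite, so $\Phi$ has an orthogonal eigenbasis. Let $u_*$ be its timelike member; the corresponding eigenvalue is negative. Take $0\neq f\in(u_*V+x_*V)^\perp$ and put $A=\cR(f)/c$. Then $Au_*=0$ and $A[x]=0$ on $X$, so $\tr(A\Phi)=0$. Apply the Cauchy--Schwarz inequality to $A$ and $I-t\Phi$ on the Euclidean space $u_*^\perp$, with the best $t$. By (\ref{eq:id}) and $N>d^2/3$,
$$\frac{(\tr A)^2}{\tr A^2}\leq d-1-\frac{Na^2}{N+c}=e-3+\frac{a^2c}{N+c}<e.$$
Since $\cT(A)=0$, we have $f=A-\frac{\tr A}eF$ in $B$. Hence $R(f,f)=c\big(\tr A^2-\frac1e(\tr A)^2\big)>0$.
\end{proof}

\subsection{Two facts from linear algebra}

The first fact is a standard tool for flat bilinear maps \cite{Moo}. For the second, see also \cite{Jai}.

\begin{lem}\label{lem:moore}
If $\phi$ has maximum rank in a linear space of real linear maps, then every $\phi'$ in this space maps $\ker\phi$ into the image of $\phi$.
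\end{lem}

\begin{proof}
Otherwise $\phi+t\phi'$ has larger rank for small $t\neq0$.
\end{proof}

\begin{lem}\label{lem:cheb}
If $s_1,\dots,s_k$ are distinct positive numbers, and so are $t_1,\dots,t_k$, then the matrix $(\sqrt{1+s_it_j})$ is non-singular.
\end{lem}

\begin{proof}
For non-integer $\mu$, a non-trivial combination of the functions $(1+s_it)^\mu$ has at most $k-1$ positive zeros. To see this, divide by $(1+s_1t)^\mu$, differentiate, and use Rolle's theorem and induction on $k$.
\end{proof}

\section{Subspaces on which the residual form vanishes}\label{sect:null}

\begin{proposition}\label{prop:null}
There is no positive definite subspace $W\subset V$ of dimension $m\geq0.7d$ such that $R(ww',w''v)=0$ for all $w,w',w''\in W$ and $v\in V$.
\end{proposition}

\begin{proof}
Suppose that $W$ exists. Sums without an index run over $x\in X$, and $\|\cdot\|$ is the Euclidean norm of an array of coordinates.

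\textit{Step 1: traces.} Let $\Pi$ be the orthogonal projection onto $W$, let $p=p(x)=\Pi[x]\geq0$, and let $A=-\frac2{cm}\cR(\Pi)$. Then $A$ vanishes on $W$, the value $D=A[x]$ is constant on $X$, and
\begin{equation}\label{eq:TP}
\sum p\,x^2=c\Pi+\frac{cm}2(I+A).
\end{equation}
Pairing this identity with $x_*^2$, $I$, $A$ and $\Pi$ in turn gives
\begin{equation}\label{eq:tr}
\sum p=\frac{cm}2(a+D),\quad aD=e+\tr A,\quad \tr A^2=D^2+e,\quad \sum p^2=\frac{cm}2(m+2).
\end{equation}
From $(\sum p)^2\leq N\sum p^2$ we get $c(a+D)^2\leq(d+2)^2$. Since $a(a+D)=d+2+\tr A$ and $a/\sqrt c\leq1+\frac1{2c}$, it follows that
\begin{equation}\label{eq:trA}
\tr A\leq\frac{d+2}{2c}\leq1+\frac e{5a}.
\end{equation}

Let $w$ run over an orthonormal basis of $W$, and let $\ell_i$ be any orthonormal spacelike vectors in $W^\perp$. The operators $\sqrt2\,\ell_iw$ are traceless and orthonormal for the trace form. Hence the matrix of $R$ on them has eigenvalues at most $c$, and at most $\kappa$ of these are positive. Its trace is $-cm\sum_iA[\ell_i]$. Thus $\sum_iA[\ell_i]\geq-\kappa/m\geq-1$.

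By (\ref{eq:TP}), the quadratic form of $I+A$ is positive semidefinite on $W^\perp$. Add a small positive definite form, diagonalize in an orthonormal basis, and pass to the limit. We find that the eigenvalues of $A$ on $W^\perp$ are real numbers $-\theta,\theta_1,\theta_2,\dots$, where $\theta\geq1$ and the negative $\theta_i$ have sum at least $-1$. Now (\ref{eq:tr}) and (\ref{eq:trA}) give
$$\sum_i|\theta_i|\leq\theta+3+\frac e{5a},\qquad \theta\leq\sqrt{D^2+e}\leq2\theta+3+\frac e{5a},\qquad e-\theta-1\leq aD\leq2e.$$
Substituting $e\leq aD+\theta+1$ into the middle estimate yields $\sqrt{D^2+e}\leq7\theta$. So $\theta$ is large when $C$ is large. Also $aD\geq e-|D|-\sqrt e-1$, so $D\asymp e/a$. Therefore
\begin{equation}\label{eq:size}
\theta^2\asymp\frac{ed}{a^2},\qquad D\asymp\frac{a\theta^2}d,\qquad \sum p\asymp ad^2,\qquad \sum_i|\theta_i|=O(\theta)=O(d).
\end{equation}

Since $\theta>1$, semidefiniteness of $I+A$ forces the eigenvector of $-\theta$ to be timelike. Thus $W^\perp$ has an orthonormal eigenbasis $\ell_0,\ell_1,\dots$ with $\ip{\ell_0}{\ell_0}=-1$. Write $x_i=\ip x{\ell_i}$ and $x_w=\ip xw$. Replacing some $x$ by $-x$, we assume $x_0\geq0$. For all $x\in X$,
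\begin{equation}\label{eq:point}
\theta x_0^2+\sum_{i\geq1}\theta_ix_i^2=D.
\end{equation}

\textit{Step 2: the timelike coordinate.} Since $x_i^2\leq a+x_0^2$, equation (\ref{eq:point}) gives $(\theta-1)x_0^2\leq D+a$, so $x_0^2=O(a)$. The non-zero eigenvalues of the Gram matrix of $X$ are those of $\Phi$. By (\ref{eq:id}), their mean is $O(d^{3/2})$ and their squared deviations from it sum to $Nc+N^2(e-2)/d$. So they are all $O(\sqrt e\,d^{3/2})=O(ND)$. Projecting $X$ to $\ell_0^\perp$ adds to its Gram matrix a rank-one matrix of trace $\sum x_0^2$. Hence $\sum x_i^2\leq O(ND)+\sum x_0^2$ for each $i\geq1$. Summing (\ref{eq:point}) over $X$ now gives $(\theta-1)\sum x_0^2=O(ND)$, so $\sum x_0^2=O(ad\theta)$. We also have $a^2e\geq d$, so $d=O(c\theta)$. Altogether,
\begin{equation}\label{eq:x0}
\sum x_0^2(a+2x_0^2)=O(cd\theta),\qquad N=O(cd\theta).
\end{equation}

\textit{Step 3: fourth moments.} Let $H$ run over an orthonormal basis of the traceless self-adjoint operators on $W$, extended by zero. As $R$ vanishes on their span, the functions $H[x]/\sqrt c$ are orthonormal in $\R^X$. We have $\cT(H)=cH-\cR(H)$ and $\tr\cT(H)^2=c^2+(\sum H[x])^2$, so $\tr\cR(H)^2=(\sum H[x])^2$. In our basis,
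$$\|\cR(H)\|^2\leq\tr\cR(H)^2+4\|\cR(H)\ell_0\|^2=\Big(\sum H[x]\Big)^2+4\Big\|\sum H[x]\,x_0\,x\Big\|^2.$$
Bessel's inequality and (\ref{eq:x0}) give $\sum_H\|\cR(H)\|^2=O(c^2d\theta)$. Split each $ww'$ into its traceless part and a multiple of $\Pi$. By (\ref{eq:TP}), the Gram matrix of the functions $x_ix_w\in\R^X$ is then
\begin{equation}\label{eq:gram}
\frac c2\diag(\theta-1,1+\theta_1,1+\theta_2,\dots)\otimes I_m+E,\qquad\|E\|^2=O(c^2d\theta).
\end{equation}
For a fixed $i\geq1$, the matrix of $-R$ on the $2m$ operators $\ell_0w,\ell_iw$ is therefore $\frac c2\diag(\theta,\theta_i)\otimes I_m$ plus a submatrix of $E$. Its kernel has dimension at least $2m-\dim B\geq d/3$. Hence $\frac d3\cdot\frac{c^2}4\min(\theta,|\theta_i|)^2\leq\|E\|^2$. As $\theta$ is large, this gives $\theta_i=O(\sqrt\theta)$.

\textit{Step 4: third moments.} Let $k,l$ range over the indices of all spacelike basis vectors, that is, over all $w$ and all $i\geq1$. By (\ref{eq:TP}), the functions $\sqrt p\,x_k$ are orthogonal. Their squared norms $\sigma_k$ satisfy
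\begin{equation}\label{eq:sigma}
\max_k\sigma_k=O(cd\sqrt\theta),\qquad\sum_k\sigma_k=O(cd^2).
\end{equation}
For any three indices put $Y_{rst}=\sum\sqrt p\,x_rx_sx_t$. Choose the basis of $W$ so that $Y_{w00}=0$ for all its members except possibly one, $w_1$. For every real function $h$ on $X$ we have $\tr(\sum h\,x^2)^2=c\sum h^2+(\sum h)^2\geq0$. Apply this to $h=\sqrt p\,x_w$ and add over $w\neq w_1$ to get
\begin{equation}\label{eq:test}
2\sum_{w\neq w_1}Y_{0ww}^2\leq\sum_{w,k,l}Y_{wkl}^2\leq2\sum_{k,w,w'}Y_{kww'}^2+\sum_w\sum_{i,j\geq1}Y_{wij}^2.
\end{equation}

Split each matrix $(Y_{kww'})_{w,w'}$ into its traceless and scalar parts. Bessel's inequality and (\ref{eq:sigma}) give
$$\sum_{k,w,w'}Y_{kww'}^2\leq c\sum_k\sigma_k+\frac1m\Big(\max_k\sigma_k\Big)\sum p^2=O(c^2d^2\sqrt\theta).$$
The last sum in (\ref{eq:test}) is $\tr(PP^TQQ^T)$, where $P$ has the columns $x_ix_w$ and $Q$ has the columns $\sqrt p\,x_j$, for $i,j\geq1$. By the polar decomposition of $P$ and (\ref{eq:gram}), it is at most
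$$O(c\sqrt\theta)\sum_k\sigma_k+\|E\|\Big(\sum_k\sigma_k^2\Big)^{1/2}=O(c^2d^2\theta^{3/4}).$$

It remains to bound the left side of (\ref{eq:test}) from below. Put $q(x)=\sum_{\theta_i>0}\theta_ix_i^2$. Then $\sum pq=O(cd\theta^{3/2})$, whereas $D\sum p\asymp cd\theta^2$. So the points with $q\leq D/2$ carry at least half of $\sum p$. At these points $x_0^2\geq D/(2\theta)$ by (\ref{eq:point}). H\"older's inequality gives
$$\sum_wY_{0ww}=\sum x_0p^{3/2}\geq\sqrt{\frac D{2\theta N}}\Big(\frac12\sum p\Big)^{3/2}\asymp cd^{3/2}\sqrt\theta.$$
The term $Y_{0w_1w_1}\leq(\sum px_0^2)^{1/2}(\sum x_{w_1}^4)^{1/2}=O(c\sqrt{d\theta})$ is negligible here. Thus the left side of (\ref{eq:test}) is at least a positive constant times $c^2d^2\theta$. This is a contradiction for large $\theta$.
\end{proof}

\section{Operators of rank one}\label{sect:rank}

All forms are extended bilinearly to complexifications.

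\begin{proposition}\label{prop:atoms}
There are at least $\frac d5-10\kappa$ elements $f_j\in B_\C$ such that $R(f_i,f_j)=\delta_{ij}$ and every $\cR(f_j)$ has rank one.
\end{proposition}

\begin{proof}
Define an alternating map $\omega$ on $V\oplus V$, with values in $B$, by $\omega((s,t),(s',t'))=st'-s't$. The symmetry of (\ref{eq:sym}) gives
\begin{equation}\label{eq:bianchi}
R(\omega(\xi,\eta),\omega(\zeta,\chi))+R(\omega(\xi,\zeta),\omega(\chi,\eta))+R(\omega(\xi,\chi),\omega(\eta,\zeta))=0.
\end{equation}
Choose $\xi_*=(u,v)$ close to $(u_*,x_*)$ so that the map $\eta\mapsto\bar\eta:=\omega(\xi_*,\eta)$ has the maximum possible rank. Let $\Lambda$ be its kernel and $T=uV+vV$ its image. The conditions in Lemma \ref{lem:basic}(c) are open, so $u$ is timelike and $T^\perp$ is positive definite. In particular, $R$ is non-degenerate on $T$.

Let $\xi\in\Lambda$. By Lemma \ref{lem:moore}, $\omega(\xi,\eta)\in T$ for all $\eta$. By (\ref{eq:bianchi}), $R(\omega(\xi,\eta),\bar\zeta)=R(\bar\eta,\omega(\xi,\zeta))$. Hence $L_\xi\bar\eta=\omega(\xi,\eta)$ is a well-defined self-adjoint operator on $T$, and $\omega(\Lambda,\Lambda)=0$. Identity (\ref{eq:bianchi}) becomes
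\begin{equation}\label{eq:root}
R(L_\xi\bar\eta,\omega(\zeta,\chi))+R(L_\xi\bar\zeta,\omega(\chi,\eta))+R(L_\xi\bar\chi,\omega(\eta,\zeta))=0.
\end{equation}
Taking $\chi\in\Lambda$ shows that the operators $L_\xi$ commute.

For $\xi=(u',v')\in\Lambda$ we have $uv'=u'v$ and $L_\xi(us)=u's$ for all $s\in V$. Let $\Lambda_1\subset\Lambda$ be defined by $u',v'\perp u$. By Lemma \ref{lem:basic}(b), the map $\xi\mapsto L_\xi(u^2)=uu'$ is injective on $\Lambda_1$. Let $Q$ be its image. Since $\dim\Lambda_1\geq2d-\dim T-2$,
$$\dim\Lambda_1\geq d-\kappa-1,\qquad\dim T-\dim Q\leq2\kappa.$$
Decompose $T_\C$ into the mutually orthogonal generalized joint eigenspaces $T_\lambda$ of the $L_\xi$, where the $\lambda$ are linear functions on $\Lambda_\C$. Let $S$ be the set of those $\lambda$ with $\dim T_\lambda=1$.

\textit{We claim that $|S|>d/5$.} Suppose not. If $T_\lambda$ is the complexification of a real negative definite space, then all $L_\xi$ are scalar on it, and $Q$ projects into a line in it. So at most $2\kappa$ such spaces have dimension greater than one. For each $T_\lambda$ not of this type, the sum of $T_\lambda$ and its complex conjugate contains a real positive vector. By Lemma \ref{lem:basic}(b), there are at most $2\kappa$ of these. Thus there are at most $d/5+4\kappa$ functions $\lambda$, and their set is closed under conjugation. Their common kernel $\Lambda_0\subset\Lambda_1$ therefore has codimension at most $d/5+4\kappa$.

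The $L_\xi$ with $\xi\in\Lambda_0$ generate a commutative nilpotent algebra $\mathcal N$ of self-adjoint operators. Let $Z\subset T$ be a maximal $\mathcal N$-invariant subspace on which $R$ vanishes. Then $\dim Z\leq\kappa$. Its orthogonal complement $Z^\perp$ in $T$ satisfies $\mathcal NZ^\perp\subset Z$. Otherwise, for the largest $j$ with $\mathcal N^jZ^\perp\not\subset Z$, the space $Z+\mathcal N^jZ^\perp$ would contradict maximality. Put
$$W_0=\{u':(u',v')\in\Lambda_0,\ uu'\in Z^\perp\}\subset u^\perp.$$
The formula $L_\xi(us)=u's$ shows that $ww'\in Z$ for $w,w'\in W_0$.

For $s\in V$, let $\phi_s$ send $w\in W_0$ to the bilinear form $(w',w'')\mapsto R(sw,w'w'')$ on $W_0$. Each $\phi_s$ has rank at most $\dim Z\leq\kappa$. Choose $s$ with $\phi_s$ of maximum rank, and let $W=\ker\phi_s$. By symmetry, the forms in the image of $\phi_s$ vanish on $W$. Lemma \ref{lem:moore} now gives $R(s'w,w'w'')=0$ for all $s'\in V$ and $w,w',w''\in W$. But $\dim W\geq0.8d-8\kappa\geq0.7d$, contrary to Proposition \ref{prop:null}. This proves the claim.

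\textit{Most of the one-dimensional eigenspaces give rank one.} From now on all spaces are complexified. Write $T=T_S\oplus T_0$, where $T_S=\bigoplus_{\lambda\in S}T_\lambda$ and $T_0$ is the sum of the other $T_\lambda$. Let $Q_0$ be the projection of $Q$ to $T_0$. The codimensions of $Q\cap T_S$ in $T_S$ and of $Q_0$ in $T_0$ add up to at most $2\kappa$.

Let $\Lambda'=\{\xi\in\Lambda_1:L_\xi(u^2)\in T_S\}$. For $\xi\in\Lambda'$, the operator $L_\xi$ kills the $T_0$-component of $u^2$. By commutativity it kills $Q_0$, and so it maps $T_0$ into $T_0\cap Q_0^\perp$. The functions in $S$ have no common kernel on $\Lambda'$, so we can choose among them a basis $\lambda_1,\dots,\lambda_m$ of the dual of $\Lambda'$. Here $m=\dim(Q\cap T_S)\geq d/5-2\kappa$. Take $f_j\in T_{\lambda_j}$ with $R(f_j,f_j)=1$, and let $T'\subset T$ be the orthogonal complement of $f_1,\dots,f_m$. Then all $L_\xi$ with $\xi\in\Lambda'$ map $T'$ into one space $U$ of dimension at most $2\kappa$, namely the sum of $T_0\cap Q_0^\perp$ and the unused lines $T_\lambda$, $\lambda\in S$.

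Let $\xi_1,\dots,\xi_m$ be the basis of $\Lambda'$ dual to the $\lambda_j$. Choose $\eta_j$ with $\bar\eta_j=f_j$, and put $P=\{\eta:\bar\eta\in T'\}$ and $\omega_j(\eta,\zeta)=R(f_j,\omega(\eta,\zeta))$. We apply (\ref{eq:root}) three times.

\begin{enumerate}
\item For distinct $i,j,l$, taking $\xi=\xi_j$ gives $\omega_j(\eta_i,\eta_l)=0$.

\item For $\eta,\zeta\in P$,
$$\delta_{ij}\,\omega_j(\eta,\zeta)=-R(L_{\xi_i}\bar\eta,\omega(\zeta,\eta_j))-R(L_{\xi_i}\bar\zeta,\omega(\eta_j,\eta)).$$
As a matrix indexed by $i,j$, the right side has rank at most $2\dim U$. Choosing $\eta,\zeta$ generically, we see that $\omega_j$ vanishes on $P\times P$ for all but at most $4\kappa$ indices $j$.

\item For $\eta\in P$, $i\neq j$ and $\xi\in\Lambda'$,
$$\omega_j(\eta_i,\eta)\lambda_j(\xi)+\omega_i(\eta,\eta_j)\lambda_i(\xi)=-R(L_\xi\bar\eta,\omega(\eta_j,\eta_i)).$$
For fixed $\eta$, these functions of $\xi$ span a space of dimension at most $\dim U$. Each involves at most two of the basis elements $\lambda_j$, so together they involve at most $4\kappa$. Choosing $\eta$ generically, we see that all but at most $4\kappa$ indices $j$ satisfy $\omega_j(\eta_i,P)=0$ for every $i\neq j$.
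\end{enumerate}

For at least $m-8\kappa$ indices $j$, the alternating form $\omega_j$ thus vanishes on the hyperplane $P+\sum_{i\neq j}\C\eta_i$, and so has rank at most two. Its rank is twice the rank of $\cR(f_j)\neq0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:lor}}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:lor}]
Take the $f_j$ from Proposition \ref{prop:atoms} and write $\cR(f_j)=\rho_jz_j^2$. Since $X$ spans $V$, Lemma \ref{lem:basic}(a) lets us normalize so that $\ip{z_j}x=\pm1$ on $X$. Then $z_j$ is a rational combination of the vectors of $X$. In particular, $z_j$ is real and $b_j=\ip{z_j}{z_j}$ is rational. From $\cT(z_j^2)=\Phi$ and (\ref{eq:id}) we get, in $B_\C$,
\begin{equation}\label{eq:f}
f_j=\frac{\rho_j}c\Big(z_j^2-x_*^2-\frac{b_j-a}eF\Big).
\end{equation}
With $s_j=(a-b_j)/\sqrt e$, the equations $R(f_i,f_j)=\delta_{ij}$ read
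\begin{equation}\label{eq:zz}
\ip{z_i}{z_j}^2=1+s_is_j\quad(i\neq j),\qquad\rho_j^2=\frac c{b_j^2-1-s_j^2}.
\end{equation}
If $\rho_j^2>0$, then $f_j$ is real and positive. We discard these indices, of which there are at most $\kappa$, and number the others $1,\dots,m$. For them $b_j^2<1+s_j^2$. This excludes $b_j\geq a$, so $s_j>0$. Put $\gamma_{ij}=\sqrt{1+s_is_j}$.

\textit{Signs.} Since $|b_j|<1+s_j$, we have $\frac{a-1}{\sqrt e+1}<s_j<\frac{a+1}{\sqrt e-1}$. The endpoints of this interval have ratio at most 3, so both partial derivatives of $\sqrt{1+st}$ lie in $[0,1]$ for $s,t$ in it. The numbers $\Delta_j=\gamma_{jj}-b_j=\sqrt{1+s_j^2}+\sqrt e\,s_j-a$ are positive and satisfy $|\Delta_i-\Delta_j|\geq\sqrt e\,|s_i-s_j|$.

Suppose that, after changes of sign, three vectors $z_1,z_2,z_3$ have positive mutual products, and let $\Delta_1\leq\Delta_2,\Delta_3$. The Gram matrix of $z_2-z_1$ and $z_3-z_1$ is $-\Delta_1J-\diag(\Delta_2,\Delta_3)+(\tau_{ij})$, where
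$$|\tau_{ij}|=|\gamma_{ij}-\gamma_{i1}-\gamma_{1j}+\gamma_{11}|\leq2\min(|s_i-s_1|,|s_j-s_1|)\leq2\sqrt{\Delta_i\Delta_j/e}.$$
For $e>16$ this matrix is negative definite, which is impossible in $V$. Hence we can choose the signs of the $z_j$ so that $\ip{z_i}{z_j}=-\gamma_{ij}$ for all $i\neq j$.

\textit{A rank bound.} Let $\pi$ be the projection of $B_\C$ onto the orthogonal complement of $f_1,\dots,f_m$. Then $\cR(\pi A)=\cR(A)-\sum_j\rho_j^2A[z_j]z_j^2$. So $R(\pi(v_1v_2),\pi(v_3v_4))$ is still symmetric in the four vectors, and
$$\frac2{ce}\cR(\pi F)=I-\sum_jt_jz_j^2,\qquad t_j=\frac{2(b_j-a)}{e(b_j^2-\gamma_{jj}^2)}\neq0.$$
By (\ref{eq:f}), $\pi F$ is a multiple of $\pi(vv')$, where $v=z_1-x_*$ and $v'=z_1+x_*$. The bilinear form $(s,t)\mapsto R(\pi(vv'),st)=R(\pi(vs),\pi(v't))$ has rank at most $\dim B-m$. Thus the kernel of $I-\sum_jt_jz_j^2$ has dimension at least $m-\kappa$. The map $s\mapsto(t_j\ip{z_j}s)_j$ embeds this kernel in the kernel of
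$$\diag(1/t_j)-(\ip{z_i}{z_j})=(\gamma_{ij})+\diag(h_j),\qquad h_j=1/t_j-b_j-\gamma_{jj}.$$
So this matrix has rank at most $\kappa$. Note that $h_j$ depends only on $b_j$.

\textit{The equation.} Consider the principal submatrix on the $m'$ indices with $h_j\neq0$, and divide these indices into $k$ classes according to $b_j$. As a bilinear form, the submatrix is the orthogonal sum of two restrictions. On the vectors with zero sum over each class it has rank $m'-k$. On the vectors constant on each class it has, by Lemma \ref{lem:cheb}, a non-singular off-diagonal block of order $\lfloor k/2\rfloor$. Therefore $\kappa\geq m'-k+\lfloor k/2\rfloor\geq(m'-1)/2$.

It follows that $h_j=0$ for at least $d/5-14\kappa\geq d/40$ indices. For such an index write $b=b_j$, $\gamma=\gamma_{jj}$ and $y=(a-b)/e>0$. The equation $1/t_j=b+\gamma$ gives $\gamma=b+2y$, that is,
$$\sqrt{1+ey^2}=a-(e-2)y.$$
This equation has only one positive solution, so $y$ is the same for all these indices. Squaring gives (\ref{eq:y}). Its discriminant is $4(e(d-3)+4)$, which must be a square because $y$ is rational.
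\end{proof}

For Theorem \ref{thm:main} we use (\ref{eq:GY}), Musin's bound, and the following published results.
\begin{enumerate}
\item[(A)] If $r\geq359$ and $a_*$ is the largest odd number with $a_*^2\leq r+2$, then an equiangular set in $\mathbb{S}^{r-1}$ has at most $\binom{a_*^2-1}2$ points \cite[Theorem 2]{GY}.
\item[(B)] The squared distances of a two-distance set with more than $2n+3$ points in $\R^n$ have ratio $(k-1):k$ for an integer $k\geq2$ \cite{LRS}.
\item[(C)] A graph with least eigenvalue below $-2$ has an induced subgraph on at most 10 vertices with the same property \cite{KRS}.
\item[(D)] A connected graph on more than 36 vertices, with adjacency matrix $A$ and least eigenvalue at least $-2$, is a generalized line graph \cite{CGSS}. This means that $2I+A$ is the Gram matrix of the vectors $\varepsilon_i+\varepsilon_j$, for the edges $ij$ of a connected graph $H$, together with $s\geq0$ pairs $\varepsilon_i\pm\varepsilon'$. Each pair has its own new vector $\varepsilon'$, and all the $\varepsilon$'s are orthonormal.
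\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be the two-distance set and $N=|Y|$, so $N>\binom n2$. Taking $a=3$ in (i) shows that $n\geq C+6$, so $n$ is large.

\textit{Reduction to Theorem \ref{thm:lor}.} If $\alpha+\beta\leq0$, append the coordinate $\sqrt{-(\alpha+\beta)/2}$ to each point and rescale. This gives an equiangular set in $\mathbb{S}^n$. By (A) and the failure of (i), $N\leq\binom n2$, a contradiction. So $\alpha+\beta>0$, and $N\leq\binom{n+1}2$ by Musin's bound. Also, $Y$ lies in no affine hyperplane, since $g(n-1)=\binom n2$ by (\ref{eq:GY}).

Put $d=n+1$ and give $V=\R^n\oplus\R$ the form $(v,v')-tt'$. The vectors
$$\sqrt{\frac2{\alpha-\beta}}\left(v,\sqrt{\frac{\alpha+\beta}2}\right),\qquad v\in Y,$$
form a Lorentzian equiangular set $X$ of norm $a=\frac{2-\alpha-\beta}{\alpha-\beta}$. By (B), $a$ is an odd integer and $a\geq3$. There is a timelike $z_0$ with $\ip{z_0}x=1$ on $X$, and $Y$ is the rescaled projection of $X$ to $z_0^\perp$.

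The Gram matrix of $X$ has rank $d$, so $(Na)^2\leq dN(N+a^2-1)$. If $a^2\geq d+3$, this gives $N\leq d(d+2)/3$, which is false. Hence $e=n+3-a^2\geq0$, and then $e\geq C$. By Theorem \ref{thm:lor}, $e(n-2)+4$ is a square. Since (ii) fails, $a=3$.

\textit{The case $a=3$.} The roots of (\ref{eq:y}) are now $\frac2{e-1}$ and $\frac4{e-4}$, and only the first gives $\gamma>0$. So Theorem \ref{thm:lor} provides $m\geq d/40$ vectors $z_j$ with Gram matrix $2I-\gamma J$, where $\gamma=\frac{d-6}{d-8}$. Their mean $z$ satisfies $\ip zz=-1+O(1/d)$, so the orthogonal complement of their span is positive definite. Projecting $x\in X$ to this span gives
$$3\geq\frac m2\big(1-\ip zx^2\big)+\frac{\ip zx^2}{\ip zz}.$$
As $|\ip zx|\leq1$, it follows that $|\ip zx|=1-O(1/d)$.

Change signs in $X$ to make all $\ip zx$ positive. Call the new set $X'$ and its Gram matrix $G$. The projections of its vectors to $z^\perp$ have a positive semidefinite Gram matrix that differs entrywise from $G+J$ by $O(1/d)$. There are only finitely many possible principal submatrices of $G+J$ of order at most 10, so for large $d$ they are all positive semidefinite. Now $\frac12(G+J)=2I+A$ for the adjacency matrix $A$ of a graph. By (C), $2I+A$ is positive semidefinite. Its rank is at most $d$, because $G$ has $d-1$ positive eigenvalues.

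Consider a component of this graph on which $2I+A$ has rank $r$. By (D), one of the following holds.
\begin{itemize}
\item It has at most 36 vertices.
\item $s=0$ and $H$ is bipartite on $r+1$ vertices, so the component has at most $(r+1)^2/4$ vertices.
\item $s\geq1$ and $H$ has $r-s$ vertices, so the component has at most $\binom{r-s}2+2s$ vertices.
\item $s=0$ and $H$ has $r$ vertices, so the component has at most $\binom r2$ vertices.
\end{itemize}
In the first three cases the bound is at most $\binom{r-1}2+36$. If there are $k\geq2$ components, then $N\leq\binom{d-k+1}2+36k\leq\binom{d-1}2+72$. Since $N\geq\binom d2-\frac d{100}$, the graph is connected and is the line graph of a graph $H$ on $d$ vertices. We may therefore identify $V$ with $\R^d$ so that
$$X'=\{\varepsilon_i+\varepsilon_j:ij\in H\},\qquad\ip v{v'}=2\sum_iv_iv_i'-\frac14\Big(\sum_iv_i\Big)\Big(\sum_iv'_i\Big).$$

It remains to undo the changes of sign. Put $\zeta_i=\ip{z_0}{\varepsilon_i}$, so that $\zeta_i+\zeta_j=\pm1$ on the edges of $H$. Since $H$ lacks at most $d/100$ edges, it is connected and each vertex lies in a triangle. Hence every $\zeta_i$ is $\pm\frac12$ or $\pm\frac32$. By connectedness, up to a common sign, $\zeta_i=-\frac32$ on an independent set of some size $k\leq d/100+1$ and $\zeta_i=\frac12$ elsewhere. Inverting the matrix $2I-\frac14J$ gives
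$$\ip{z_0}{z_0}=\frac12\sum_i\zeta_i^2-\frac{(\sum_i\zeta_i)^2}{2(d-8)}=\frac{d(2k-1)-2k(k+4)}{d-8}.$$
This is negative only for $k=0$. So $X=\pm X'$, and $z_0$ is a multiple of $\sum_i\varepsilon_i$. On $z_0^\perp=\{\sum_iv_i=0\}$ the form is twice the standard one, and the projections of the vectors $\varepsilon_i+\varepsilon_j$ are the edge midpoints of a regular simplex centered at the origin. Thus $Y$ is congruent to a subset of $\cJ_n$.

\textit{Counting exceptional dimensions.} The number of $n\leq x$ satisfying (i) is of order $\sqrt x$. The equation $e(n-2)+4=w^2$ is equivalent to
$$(2n+1-a^2-2w)(2n+1-a^2+2w)=(a^2-1)(a^2-9).$$
For $5\leq a\leq\sqrt{x+3}$ the right side is non-zero and has $x^{o(1)}$ divisors. Each factorization determines $n$, so at most $x^{1/2+o(1)}$ dimensions $n\leq x$ satisfy (ii).
\end{proof}

\section{Discussion}\label{sect:discuss}

Theorem \ref{thm:main} gives the right order for the stability range, but it leaves three questions open.

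\begin{enumerate}
\item We have not optimized the constant $\frac1{100}$, and the losses in Proposition \ref{prop:atoms} keep our method well below $1$. Is every spherical two-distance set with more than $\binom n2+1$ points a subset of $\cJ_n$ for almost all $n$?

\item Condition (ii) has infinitely many solutions. For example, $3e=(a-3)(a-5)$ gives $e(n-2)+4=(2e+2a-8)^2$. In these dimensions Theorem \ref{thm:lor} restricts the distance ratio, but we do not know whether any further large sets exist.

\item The constant $C$ is needed mainly for Proposition \ref{prop:null}. We expect that (i) can be reduced to $e\in\{0,1\}$. Removing these two values as well would require proving that Gerzon's bound for equiangular lines is not attained in large dimensions, which we do not do.
\end{enumerate}

\end{document}
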